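\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\NB}{\mathrm{N}\mathcal{B}}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\bk}{\Bbbk}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\lto}{\longrightarrow}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\tX}{\mathrm{X}}
\newcommand{\tY}{\mathrm{Y}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Img}
\DeclareMathOperator{\gr}{gr}

\title[BGG resolutions for all simple nilBrauer modules]{Explicit BGG Resolutions for All Simple Modules of\\ the nilBrauer Algebra and its Cyclotomic Quotients}
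\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every simple module of the nilBrauer algebra has a BGG resolution, and we write down its terms and differentials. The module may be graded or not, the parameter may take either value, and the ground field is any field of characteristic different from $2$. Zhou had constructed such a resolution for the one-dimensional simple. For graded simples our resolutions categorify the character formula of Brundan--Wang--Webster in all cases, and they determine all Ext groups from standard and proper standard modules to simples. The same construction gives a finite BGG resolution of every simple module of every cyclotomic quotient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction and previous work}
The nilBrauer algebra $\NB=\NB_t$, where $t\in\{0,1\}$, is the diagram algebra with which Brundan--Wang--Webster \cite{BWW1,BWW2} categorified the split $\iota$-quantum group of rank one. It has a graded triangular basis \cite{Br}, and hence a lowest weight theory. For each $n\ge0$ there is a standard module $\Delta_n$, a proper standard module $\ol\Delta_n$, and a graded simple module $L_n$. Put $\eps=0$ if $n\equiv t \pmod 2$ and $\eps=1$ otherwise. It is shown in \cite{BWW2} that
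\[
[L_n]=\sum_{k\ge0}(-1)^k\frac{q^{-k(1+2\eps)}}{(1-q^{-4})(1-q^{-8})\cdots(1-q^{-4k})}\,[\ol\Delta_{n+2k}].\tag{BWW}\label{bww}
\]

Zhou \cite{Z} lifted this formula to a BGG resolution when $n=t=0$, in which case $L_n$ is one-dimensional. His proof combines a filtration of the identity functor with a Koszulity theorem for half of $\NB$. For the other graded simples he obtained a spectral sequence, whose first page is built from the Ext groups between standard modules and $L_n$. He left open the computation of these groups, which is the Kazhdan--Lusztig problem for $\NB$. His method also does not give formulas for the differentials.

Explicit BGG resolutions over a diagram algebra with semisimple Cartan algebras were found earlier by Khovanov--Sazdanovi\'c \cite{KS}. Cyclotomic nilBrauer categories were introduced by Bodish--Brundan--Elias \cite{BBE}. Recently Brundan--Song--Wang \cite{BSW} identified them with categories of singular Soergel bimodules and constructed a Rickard-type complex. That complex consists of projectives and serves a different purpose from the ones below.

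\subsection{Main Results}
Our first result (Theorem \ref{thm:graded}) is that \eqref{bww} is the Euler characteristic of a resolution $\cdots\to C_1\to C_0\to L_n\to0$ for all $n$ and $t$. The term $C_k$ is induced from the nilHecke module
\[
T_k=\bk[x_1,\dots,x_{n+2k}]\big/\langle \se_i : i\text{ odd or }i>2k\rangle,
\]
where the $\se_i$ are the elementary symmetric polynomials. Let $v_k=1\in T_k$, and let $\omega$ be the cup that crosses every other strand. The differential is
\[
dv_k=\begin{cases}\omega\, v_{k-1}&\text{if }n\equiv t,\\ (x_1\omega-1\otimes\omega)\,v_{k-1}&\text{if }n\not\equiv t,\end{cases}
\qquad\qquad
\omega=\begin{tikzpicture}[scale=0.4,baseline=9pt]
\draw (1,0)--(1,2);\draw (2,0)--(2,2);\draw (4,0)--(4,2);
\draw (0,2) .. controls (0,0.4) and (5,0.4) .. (5,2);
\node at (3.05,1.6) {\tiny$\cdots$};
\end{tikzpicture}\ .
\]
It follows that every $L_n$ is Kostant (Theorem \ref{thm:kostant}): the group $\Ext^i_{\NB}(\Delta_m,L_n)$ vanishes unless $m=n+2i$, and its dimension can then be read off from \eqref{bww}. We also compute $\Ext^i_\NB(\ol\Delta_m,L_n)$ for all $i,m,n$ (Theorem \ref{thm:proper}).

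Our second result (Theorem \ref{thm:main}) removes the grading and allows cyclotomic relations:
\begin{center}
\emph{every simple module of $\NB$, or of any cyclotomic quotient of $\NB$, has a BGG resolution.}
\end{center}
These resolutions are explicit as well. In the cyclotomic case they are finite, and for graded simples their multiplicity spaces are cohomology rings of Grassmannians.

Both results come from one exactness statement over an arbitrary commutative algebra of parameters, Theorem \ref{thm:exact}. The only facts about $\NB$ that we quote are the basis theorem and the bubble relations. In particular the argument is independent of \cite{Z}.

\subsection{Key Ideas and Outline}
The first idea is that a cup carrying a polynomial $F$ in the dot produces singular vectors, provided that the generating function of the bubbles is $F(-u)/F(u)$. Conditions of this kind are familiar from cyclotomic quotients \cite{AMR,BBE}. Here they supply the differentials.

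The second idea is to prove exactness for a class of complexes that is stable under forgetting the leftmost strand. Up to an acyclic piece, the restriction of one of our complexes is an extension of two others, defined over larger rings. Exactness then follows by induction on the number of strands. This is why general ground rings are needed even for $L_n$. The branching rule for standard modules that starts the induction is due to \cite{BWW2}, and inductions along a shift functor are a common tool in representation stability, see e.g.\ \cite{GL}.

Section \ref{sec:setting} fixes the setting. Sections \ref{sec:sing}, \ref{sec:complex} and \ref{sec:exact} produce the singular vectors, build the complex and prove that it is exact. Section \ref{sec:main} identifies the simple modules and deduces the main results. Section \ref{sec:proper} treats proper standard modules.

\subsection{Future Work}
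We do not compute the Ext groups between two simple modules. It would also be interesting to know how much of the induction survives for $\iota$-quantum groups of higher rank.

\subsection{Conventions}
The field $\bk$ has characteristic different from $2$. Modules are left modules equal to the sum of their weight spaces, and are ungraded unless we say otherwise. As in \cite{Z}, $q^{-1}$ raises degrees by one and $\dim_qV=\sum_dq^{-d}\dim V_d$. The graded dual is $V^*$. A rational function $p$ is \emph{even} if $p(-u)=p(u)$.

\section{The Setting}\label{sec:setting}

\subsection{The nilBrauer algebra}
Write $A=\NB=\bigoplus_{j,m\ge0}e^jAe^m$, where $e^m$ is the identity on $m$ strands. This is the path algebra of the strict monoidal category generated by a dot $x$, a crossing $\tau$, a cup $\cu$ and a cap $\ca$, of degrees $2,-2,0,0$. A subscript $i$ on a generator means that it has $i-1$ vertical strands to its left. The relations are the braid relations for the $\tau_i$, together with
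\begin{gather}
\tau_i^2=0,\qquad \tau_i\cu_i=0,\qquad \tau_{i+1}\cu_i=\tau_i\cu_{i+1},\qquad \ca_{i+1}\cu_i=1,\qquad \ca_i\cu_i=t,\label{rel1}\\
(x_i+x_{i+1})\cu_i=0,\qquad \tau_ix_i-x_{i+1}\tau_i=1-\cu_i\ca_i,\label{rel2}
\end{gather}
and the images of all these under the \emph{flip}, the antiautomorphism that turns diagrams upside down.

We write $1_i\otimes\alpha$ for $\alpha$ with $i$ strands added on its left, and $1\otimes\alpha$ when $i=1$. The diagram moving the first $i$ strands past the next $m$ is
\[
\sigma_{i,m}=(\tau_m\cdots\tau_1)(\tau_{m+1}\cdots\tau_2)\cdots(\tau_{m+i-1}\cdots\tau_i).
\]
The braid relations give
\begin{equation}\label{blocks}
\sigma_{i,j+m}(1_i\otimes\sigma_{j,m})=\sigma_{i+j,m}\,\sigma_{i,j}.
\end{equation}
On $m$ strands, the wide cup is $\omega=(1\otimes\sigma_{1,m})\cu_1=\tau_{m+1}\cdots\tau_2\cu_1$.

Let $\Gamma=e^0Ae^0$, let $o_r=\ca_1x_1^r\cu_1\in\Gamma$, and put $O(u)=1-2\sum_{r\ge0}o_ru^{-r}$. By \cite[Section 2, Corollary 5.4]{BWW1} and \cite[Theorem 3.3]{BWW2}, whose generating function is $(-1)^tO(-u)$, the algebra $\Gamma$ is the polynomial ring $\bk[o_1,o_3,\dots]$, and
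\begin{equation}\label{slide}
O(u)O(-u)=1,\qquad 1\otimes O(u)=\Bigl(\frac{u-x_1}{u+x_1}\Bigr)^2\bigl(O(u)\otimes1\bigr).
\end{equation}

We make $A$ a $\Gamma$-algebra by placing bubbles on the \emph{left}. A \emph{ground ring} is a commutative $\Gamma$-algebra $R$. Equivalently, it is a commutative $\bk$-algebra with a series $O(u)\in(-1)^t+u^{-1}R[[u^{-1}]]$ such that $O(u)O(-u)=1$. Put $A_R=R\otimes_\Gamma A$, so that $A_\Gamma=A$. Let $\langle\,\cdot\,\rangle\colon R[y]\to R$ be the linear map $y^r\mapsto o_r$. Since $(1-O(u))/2u=\langle(u-y)^{-1}\rangle$, every $G\in R[u]$ satisfies
\begin{equation}\label{moment}
G(u)\,\frac{1-O(u)}{2u}=\Bigl\langle\frac{G(u)-G(y)}{u-y}\Bigr\rangle+\sum_{r\ge0}\langle y^rG(y)\rangle\, u^{-r-1}.
\end{equation}

\begin{definition}
A polynomial $\phi\in R[u]$ is \emph{admissible} if it is monic and $\phi(-u)=O(u)\phi(u)$. The corresponding \emph{cyclotomic quotient} is $A_R^\phi=A_R/\langle\phi(x_1)e^m:m\ge1\rangle$; compare \cite{BBE}. We also put $A_R^\phi=A_R$ when $\phi=0$.
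\end{definition}

\subsection{The triangular basis}
Let $\tX(j,m)\subset e^jAe^m$ be a set of reduced diagrams with dotted cups and $m$ propagating strands that do not cross each other, one for each matching and each choice of the number of dots on each cup. The representatives and the positions of the dots may be chosen freely. We choose them recursively, according to whether the leftmost top endpoint lies on a propagating strand or on a cup:
\begin{equation}\label{X}
\begin{split}
\tX(j+1,m)={}&\{1\otimes\xi:\xi\in\tX(j,m-1)\}\\
&\sqcup\{(1\otimes\xi\tau_i\cdots\tau_1x_1^r)\cu_1:\xi\in\tX(j,m+1),\ 0\le i\le m,\ r\ge0\}.
\end{split}
\end{equation}
Let $\tY(m,j)$ be the flip of $\tX(j,m)$, and let $\NH_m$ be the nilHecke algebra over $\bk$.

\begin{theorem}[{\cite[Theorem 5.1]{BWW1}, \cite[Section 5]{BWW2}}]\label{thm:basis}
The space $e^jAe^{j'}$ is a free $\Gamma$-module with basis the products $\xi\beta\eta$, where $m\ge0$, $\xi\in\tX(j,m)$, $\eta\in\tY(m,j')$, and $\beta$ runs over the diagrams of the usual monomial basis of $\NH_m$.
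\end{theorem}

The cited papers put bubbles on the right. The two versions are exchanged by the symmetry that reflects diagrams left to right and negates dots.

Let $A^{\ge m}=A/\langle e^j:j<m\rangle$ and $\Delta(m)=A^{\ge m}e^m$. By Theorem \ref{thm:basis}, the Cartan algebra $A^m=e^mA^{\ge m}e^m$ is $\Gamma\otimes\NH_m$, the functor $\jmath_!T=\Delta(m)\otimes_{A^m}T$ is exact, and
\begin{equation}\label{vermabasis}
e^j\jmath_!T=\bigoplus_{\xi\in\tX(j,m)}\xi\otimes T.
\end{equation}
A vector $w\in e^mM$ is \emph{singular} if $e^jAw=0$ for all $j<m$. Equivalently, $\tY(j,m)w=0$ for all $j<m$. The singular vectors of weight $m$ form an $A^m$-module, so dots and crossings satisfy the nilHecke relations on them. A map $\jmath_!T\to M$ is the same as an $A^m$-map from $T$ to this module.

\begin{definition}
Let $\phi$ be admissible or zero, and let $M$ be an $A_R^\phi$-module of lowest weight $n$. A \emph{BGG resolution} of $M$ is a resolution $C_\bullet\to M$ in which $C_k$ is induced from weight $n+2k$. This means that $C_k$ has no smaller weights and that the natural map $A_R^\phi\otimes_{A_R}\jmath_!(e^{n+2k}C_k)\to C_k$ is bijective.
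\end{definition}

A BGG resolution is unique up to unique isomorphism if it exists. Indeed, exactness identifies $e^{n+2k}C_k$ with the weight $n+2k$ part of the kernel of the previous map.

\subsection{Families of Vermas}
For a monic $b\in R[u]$ of degree $m$, let
\[
P_R(b)=R[x_1,\dots,x_m]\Big/\Bigl\langle\text{coefficients of }\textstyle\prod_i(u-x_i)-b(u)\Bigr\rangle.
\]
This is an $R\otimes\NH_m$-module, with $\tau_i$ acting as the divided difference $\partial_i$. Recall that $\NH_m$ is the endomorphism algebra of $\bk[x_1,\dots,x_m]$ over the ring $\Lambda_m$ of symmetric polynomials. This has the following standard consequences.
\begin{itemize}
\item $P_R(b)$ is free of rank $m!$ over $R$, and its submodules are the $IP_R(b)$ for ideals $I\subset R$.
\item The simple $R\otimes\NH_m$-modules are the $P_K(b)$, where $K$ is the quotient of $R\otimes\Lambda_m$ by a maximal ideal and $b$ is the image of $\prod_i(u-x_i)$.
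\item For $m\ge1$, the restriction of $P_R(b)$ to the last $m-1$ strands is $P_{R[x]/(b)}(b/(u-x))$, where $x=x_1$. In particular $G(x_1)$ kills $P_R(b)$ if and only if $b\mid G$.
\end{itemize}
Here and below, $R[x]/(b)$ means $R[x]/(b(x))$. We write $\circ$ for the induction product of nilHecke modules over $R$. The next lemma is also standard.

\begin{lemma}\label{lem:ind}
Let $c,b$ be monic of degrees $i,m$. There is an isomorphism $P_R(c)\circ P_R(b)\to P_R(cb)$ sending $1\otimes1$ to $b(x_1)\cdots b(x_i)$ and $\sigma_{i,m}(1\otimes1)$ to $1$.
\end{lemma}
\begin{proof}
The element $b(x_1)\cdots b(x_i)$ is killed by $\tau_j$ for $j\ne i$. It is also killed by the coefficients of $\prod_{j\le i}(u-x_j)-c$ and of $\prod_{j>i}(u-x_j)-b$. It suffices to check this for generic $b,c$ over a splitting field. There $P(cb)$ is the ring of functions on the orderings of the roots of $cb$, and our element vanishes unless the roots of $c$ come first. So the map exists. As $\partial_m\cdots\partial_1b(x_1)=1$, it sends $\sigma_{i,m}(1\otimes1)$ to $1$. It is therefore a surjection between free $R$-modules of rank $(i+m)!$.
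\end{proof}

Put $M_R(b)=\jmath_!P_R(b)$. For a multiple $\phi$ of $b$ that is admissible or zero, put
\[
M_R^\phi(b)=A_R^\phi\otimes_{A_R}M_R(b).
\]
We call the image $v$ of $1\in P_R(b)$ \emph{the generator}. These modules commute with base change. When $R$ is a field we call them proper standard modules. We will use the following observation several times:
\begin{equation}\label{cyclic}
\text{if the coefficients of $b$ generate the $R$-algebra $S$, then $M_S^\phi(b)=A_Rv$.}
\end{equation}

\section{The BGG Complex, Part 1: Singular Vectors}\label{sec:sing}

\subsection{Restriction}
For an $A_R$-module $M$, let $BM$ be the module with $e^jBM=e^{j+1}M$, on which $\alpha\in A$ acts as $1\otimes\alpha$. The dot on the forgotten strand is an endomorphism $x$ of $BM$. By \eqref{slide}, $B$ is an exact functor to $A_{R[x]}$-modules, where $R[x]$ always carries the series
\[
O(u)\Bigl(\frac{u-x}{u+x}\Bigr)^2.
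\]
The following is a form of \cite[Theorem C]{BWW2}.

\begin{lemma}\label{lem:branch}
There is an exact sequence of $A_{R[x]}$-modules
\[
0\lto M_{R[x]/(b)}\bigl(b/(u-x)\bigr)\lto BM_R(b)\lto M_{R[x]}\bigl((u+x)b\bigr)\lto0.
\]
The first map sends the generator to $v$, and the second sends $\omega v$ to the generator. The first term is zero if $b=1$.
\end{lemma}
\begin{proof}
Let $m=\deg b$. For $m\ge1$ the lowest weight space of $BM_R(b)$ is the restriction of $P_R(b)$, and this gives the first map. By \eqref{vermabasis} it is injective, with image the sum of the summands indexed by the first set in \eqref{X}. The cokernel has lowest weight $m+1$, and its lowest weight space is $\bigoplus_{i,r}\tau_{i+1}\cdots\tau_2x_2^r\cu_1P_R(b)$. Since $x_2\cu_1=-x_1\cu_1$, this space is $P_{R[x]}(u+x)\circ P_{R[x]}(b)$. Lemma \ref{lem:ind} identifies it with $P_{R[x]}((u+x)b)$ in such a way that $\omega v\mapsto1$. The second set in \eqref{X} shows that the cokernel is induced from this weight space.
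\end{proof}

\subsection{Cups with admissible labels}
For the rest of this section, $b$ is monic of degree $m$ and $F=bg$ is an admissible multiple of $b$. For $w\in P_R(b)$ put
\[
c_F(w)=F(x_1)\cu_1w\in e^{m+2}M_R(b).
\]

\begin{lemma}\label{lem:sing}
The vector $c_F(w)$ is singular, and it is killed by $\tau_1$ and by $x_1+x_2$.
\end{lemma}
\begin{proof}
The last claim is \eqref{rel2}. For $G=F$ the left side of \eqref{moment} is the polynomial $(F(u)-F(-u))/2u$. Hence
\begin{equation}\label{adm}
\langle y^rF(y)\rangle=0\quad(r\ge0),\qquad \Bigl\langle\frac{F(u)-F(y)}{u-y}\Bigr\rangle=\frac{F(u)-F(-u)}{2u}.
\end{equation}
Iterating \eqref{rel2} gives
\begin{equation}\label{iter}
\tau_1x_1^r=x_2^r\tau_1+\sum_{i+j=r-1}x_2^i(1-\cu_1\ca_1)x_1^j.
\end{equation}
Therefore
\[
\tau_1F(x_1)\cu_1=\Bigl(\frac{F(x_2)-F(-x_2)}{2x_2}-\Bigl\langle\frac{F(x_2)-F(y)}{x_2-y}\Bigr\rangle\Bigr)\cu_1=0.
\]
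Using \eqref{iter} and \eqref{adm} again, $\tau_1x_1^rF(x_1)\cu_1$ lies in $R[x_1,x_2]F(x_1)\cu_1$. Flipping this, we get
\begin{equation}\label{capF}
\ca_1x_1^rF(x_1)\tau_1\in\ca_1F(x_1)R[x_1,x_2].
\end{equation}

It remains to show that each $\eta\in\tY(j,m+2)$ with $j\le m$ kills $c_F(w)$. By the flip of \eqref{X}, either $\eta$ has a right factor $1\otimes\eta'$ with $\eta'\in\tY(j',m+1)$ and $j'<m+1$, or $\eta=\ca_1x_2^r\tau_2\cdots\tau_{i+1}$ with $0\le i\le m$.

In the first case $(1\otimes\eta')\cu_1w$ has weight $j'<m+1$ in $BM_R(b)$. So it lies in the submodule of Lemma \ref{lem:branch}, which $F(x)$ kills. In the second case with $i=0$ we use \eqref{adm}. If $i\ge1$, put $w'=\tau_1\cdots\tau_{i-1}w$. Then
\[
\eta\,c_F(w)=\pm\ca_1x_1^rF(x_1)\tau_2\cu_1w'=\pm\ca_1x_1^rF(x_1)\tau_1\cu_2w'.
\]
This vanishes by \eqref{capF}, because $F(x_1)\cu_2w'=\cu_2F(x_1)w'=0$.
\end{proof}

In the next statement $R[z]$ carries the same series $O(u)$ as $R$.

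\begin{proposition}\label{prop:delta}
Let $\hat v$ be the generator of $M_{R[z]}((u^2-z)b)$. There is an $A_R$-linear map
\[
\delta\colon M_{R[z]}\bigl((u^2-z)b\bigr)\lto M_R(b),\qquad \delta\bigl(s(z)\hat v\bigr)=\sigma_{2,m}\,s(x_1^2)\,c_F(v).
\]
The image of $\delta(\hat v)$ in the quotient $M_{R[x]}((u+x)b)$ of $BM_R(b)$ is $g(x)$ times the generator.
\end{proposition}
\begin{proof}
We have $P_{R[z]}(u^2-z)=R[x_1,x_2]/(x_1+x_2)$, with $z=x_1^2$. By Lemma \ref{lem:sing}, the rule $1\otimes w\mapsto c_F(w)$ extends to an $R\otimes\NH_{m+2}$-map from $P_{R[z]}(u^2-z)\circ P_{R[z]}(b)$ to the singular vectors of $M_R(b)$. Lemma \ref{lem:ind} turns this into the required map $\delta$, and also gives $\delta(b(x_1)b(x_2)\hat v)=c_F(v)$. Applying $\tau_{m+1}\cdots\tau_2$ to this equation yields
\[
b(x_1)\,\delta(\hat v)=F(x_1)\,\omega v.
\]
The module $M_{R[x]}((u+x)b)$ is free over $R[x]$, so there we may cancel the monic polynomial $b(x)$.
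\end{proof}

We also need to move a labelled cup past a strand. Put
\[
\wt F(x,u)=(u+x)\,\frac{F(u)-F(x)}{u-x}.
\]

\begin{lemma}\label{lem:move}
If $m\ge1$ and $w\in P_R(b)$, then
\begin{align}
(x_1^2\tau_1-\tau_1x_1^2)\tau_2\,c_F(w)&=\wt F(x_1,x_2)\cu_2w,\label{move1}\\
\tau_1\tau_2\,c_F(w)&=\tau_2\tau_1\wt F(x_1,x_2)\cu_2w.\label{move2}
\end{align}
\end{lemma}
\begin{proof}
The element $x_1+x_2$ commutes with $\tau_1$, and $\ca_1(x_1+x_2)=0$. So $x_1,x_2,\tau_1$ satisfy the nilHecke relations on the image of $x_1+x_2$. On this image, $s=1-(x_1-x_2)\tau_1$ satisfies $sx_1=x_2s$ and $s\tau_1=\tau_1$. Put $w'=(x_1+x_2)\cu_2w$. The vector $\tau_2c_F(w)=F(x_1)\tau_1\cu_2w$ is singular, so the left side of \eqref{move1} equals
\[
\bigl((x_1^2-x_2^2)\tau_1-x_1-x_2\bigr)F(x_1)\tau_1\cu_2w=-sF(x_1)\tau_1w'=-F(x_2)\tau_1w'.
\]
Since $F(x_1)w'=0$, we also have
\[
0=\tau_1F(x_1)w'=F(x_2)\tau_1w'+\frac{F(x_1)-F(x_2)}{x_1-x_2}\,w'.
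\]
This proves \eqref{move1}. Now apply $\tau_2\tau_1$ to it. The left side becomes $\tau_2(x_1+x_2)\tau_1\tau_2c_F(w)$. This equals $\tau_1\tau_2c_F(w)$, because $\tau_2\tau_1\tau_2c_F(w)=\tau_1\tau_2\tau_1c_F(w)=0$.
\end{proof}

\section{The BGG Complex, Part 2: The Differential}\label{sec:complex}

\subsection{Construction}
A \emph{datum} $(R;a,g,h)$ consists of a ground ring $R$, monic polynomials $a,g\in R[u]$ such that $f=ag$ is admissible, and an even polynomial $h\in R[u]$ that is monic or zero. Put $n=\deg a$ and $\phi=fh$. Then $\phi$ is admissible or zero.

Let $S_k$ be the universal $R$-algebra with an even monic divisor $p_k$ of $h$ of degree $2k$. It is generated by the $k$ lower coefficients of $p_k$, subject to the vanishing of the remainder of $h$ on division by $p_k$. If $h=0$, it is a polynomial ring in $k$ variables. If $\deg h=2r$, it is the usual factorization algebra, which is free of rank $\binom rk$ over $R$. Define
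\[
C_k=C_k(R;a,g,h)=M^\phi_{S_k}(ap_k).
\]
By \eqref{cyclic}, this module is generated over $A_R$ by its generator $v_k$.

Fix $k\ge1$, put $m=n+2k-2$, and write $h/p_{k-1}=\rho(u^2)$. Apply Proposition \ref{prop:delta} over $S_{k-1}$ with $b=ap_{k-1}$ and $F=fp_{k-1}$, and compose $\delta$ with the projection to $C_{k-1}$. Since $\rho(x_1^2)F(x_1)=\phi(x_1)$, the result factors through
\[
M^\phi_{S_{k-1}[z]/(\rho(z))}\bigl((u^2-z)ap_{k-1}\bigr).
\]
This module is the base change of $C_k$ along the map $S_k\to S_{k-1}[z]/(\rho(z))$, $s\mapsto\bar s(z)$, given by $p_k\mapsto(u^2-z)p_{k-1}$. We obtain an $A_R$-linear map
\begin{equation}\label{diff}
d\colon C_k\lto C_{k-1},\qquad d(sv_k)=\sigma_{2,m}\,\bar s(x_1^2)\,f(x_1)\,p_{k-1}(x_1)\,\cu_1v_{k-1}\qquad(s\in S_k).
\end{equation}

\subsection{The square of the differential}

\begin{proposition}
We have $d^2=0$.
\end{proposition}
\begin{proof}
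Let $k\ge2$ and $F=fp_{k-2}$. Applying \eqref{diff} twice and using \eqref{blocks} gives
\[
d^2v_k=\sigma_{4,n+2k-4}\,\Theta\,v_{k-2},\qquad \Theta=\sigma_{2,2}\,(x_1^2-x_3^2)F(x_1)F(x_3)\,\cu_1\cu_1.
\]
So it suffices to show that $\Theta=0$ in $e^4A_Re^0$ for every ground ring $R$ and every admissible $F$. We may assume that $F=u^l+c_1u^{l-1}+\dots+c_l$ is generic, so that $R=\bk[c_1,\dots,c_l]$ with $\deg c_i=2i$ and $O(u)=F(-u)/F(u)$. Then $\Theta$ is homogeneous of degree $4l-4$. It equals $d^2v_2$ for the datum $(R;1,F,0)$, so it is singular and is killed by every $\tau_i$.

The space $e^4A_Re^0$ is generated over $R[x_1,\dots,x_4]$ by $D_1=\cu_1\cu_1$, $D_2=\cu_2\cu_1$ and $D_3=\tau_2D_1$. The relations give $(x_1+x_4)D_2=0$ and $(x_1+x_3)D_3=D_2-D_1$. Hence
\[
\Theta':=(x_1+x_3)(x_1+x_4)\Theta=G(x_1,x_3)D_1
\]
for some $G\in R[x_1,x_3]$ that is homogeneous of degree $4l$. The vector $\Theta'$ is singular, so $\ca_1x_1^r$ and $\ca_3x_3^r$ kill it. Thus $\langle y^rG(y,x_3)\rangle=0=\langle y^rG(x_1,y)\rangle$ for all $r$.

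By \eqref{moment}, a polynomial $H\in R[u]$ with $\langle y^rH(y)\rangle=0$ for all $r$ satisfies
\[
F(u)\ \Big|\ H(u)\,\frac{F(u)-F(-u)}{2u}.
\]
This forces $F\mid H$: if $l\ge1$, then $F$ is prime and the last factor is nonzero of smaller degree in $u$. So $F(x_1)F(x_3)$ divides $G$, and comparing degrees gives $G=\lambda F(x_1)F(x_3)$ with $\lambda\in\bk$. Now $0=\ca_2\Theta'=\lambda F(x_1)^2\cu_1$, so $\lambda=0$ and $\Theta'=0$. Finally $\partial_3\partial_2\bigl((x_1+x_3)(x_1+x_4)\bigr)=1$, so $\Theta=\tau_3\tau_2\Theta'=0$.
\end{proof}

\section{The BGG Complex, Part 3: Exactness}\label{sec:exact}

\subsection{The claim}

\begin{theorem}\label{thm:exact}
\leavevmode
\begin{enumerate}
\item For every datum, $C_\bullet(R;a,g,h)$ is a BGG resolution of the $A_R^{agh}$-module $M_R^{ag}(a)$.
\item Let $S$ be a ground ring, $b\in S[u]$ monic, and $\phi$ a multiple of $b$ that is admissible or zero. Then the weight spaces of $M_S^\phi(b)$ are free over $S$, of finite rank if $\phi\ne0$, and the one of weight $\deg b$ is $P_S(b)$. The maps of Lemma \ref{lem:branch} induce an exact sequence
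\[
0\lto M^{\wt\phi}_{S[x]/(b)}\bigl(b/(u-x)\bigr)\lto BM_S^\phi(b)\lto M^{\wt\phi}_{S[x]/(\phi/b)}\bigl((u+x)b\bigr)\lto0,
\]
where $\wt\phi=(u+x)\phi/(u-x)$.
\end{enumerate}
\end{theorem}

For $\phi=0$, part (2) is \eqref{vermabasis} and Lemma \ref{lem:branch}. We will deduce (1) for $h=0$, then (2) in general, and then (1) in general.

\subsection{Restricting the complex}
A datum $(R;a,g,h)$ determines two new data $(R^\pm;a^\pm,g^\pm,h)$:
\begin{align*}
R^-&=R[x]/(a),& a^-&=a/(u-x),& g^-&=(u+x)g,\\
R^+&=R[x]/(g),& a^+&=(u+x)a,& g^+&=g/(u-x).
\end{align*}
In both cases $a^\pm g^\pm=(u+x)f/(u-x)$, which is admissible for the series carried by $R[x]$. Let $C$ and $C^\pm$ be the complexes of the three data, and let $v_k^\pm$ be the generator of $C_k^\pm$. We have $C^-=0$ if $a=1$, and $C^+=0$ if $g=1$.

\begin{proposition}\label{prop:les}
Assume that $h=0$, or that Theorem \ref{thm:exact}(2) holds in general. Then there is a long exact sequence of $A_{R[x]}$-modules
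\[
\cdots\lto H_i(C^-)\lto BH_i(C)\lto H_i(C^+)\lto H_{i-1}(C^-)\lto\cdots.
\]
\end{proposition}
\begin{proof}
Under either assumption, Theorem \ref{thm:exact}(2) applies to all the modules that appear. It gives exact sequences $0\to U_k\to BC_k\to V_k\to0$, where
\[
U_k=M^{\wt\phi}_{S_k[x]/(ap_k)}\bigl(ap_k/(u-x)\bigr),\qquad V_k=M^{\wt\phi}_{S_k[x]/(gh/p_k)}\bigl((u+x)ap_k\bigr).
\]
These two modules are free over the indicated rings. By \eqref{cyclic}, they and $C_k^\pm$ are generated over $A_{R[x]}$ by their generators.

An even polynomial vanishes at $x$ if and only if it is divisible by $u^2-x^2$. Hence $p_{k+1}\mapsto(u^2-x^2)p_k$ defines an isomorphism $S_{k+1}[x]/(p_{k+1})\cong S_k[x]/(h/p_k)$. It carries $ap_{k+1}/(u-x)$ to $(u+x)ap_k$. Put $E_k=U_k/p_k(x)U_k$. Then $E_0=0$, and the isomorphism identifies $E_{k+1}$ with $V_k/(h/p_k)(x)V_k$. Since $p_k$ and $g$ are monic, freeness gives exact sequences
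\[
0\lto C_k^-\xrightarrow{\ p_k(x)\ }U_k\lto E_k\lto0,\qquad
0\lto E_{k+1}\xrightarrow{\ g(x)\ }V_k\lto C_k^+\lto0.
\]
Let $\iota\colon C_k^-\hookrightarrow BC_k$ and $\pi\colon BC_k\twoheadrightarrow C_k^+$ be the resulting maps. They are $S_k[x]$-linear, with $\iota(v_k^-)=p_k(x_1)v_k$ and $\pi(\omega v_k)=v_k^+$.

We compare them with $d$. Fix $k\ge1$, and write $v=v_{k-1}$, $F=fp_{k-1}$ and $m=n+2k-2$.

\emph{Step 1. The composite $U_k\to BC_k\xrightarrow{d}BC_{k-1}\to V_{k-1}$ equals $U_k\to E_k\xrightarrow{g(x)}V_{k-1}$.} By Proposition \ref{prop:delta}, both send the generator to $g(x)$ times the generator.

\emph{Step 2. The map $\iota$ is a chain map.} We may assume $a\ne1$, so that $m\ge1$ and $\sigma_{2,m}=(1\otimes\sigma_{2,m-1})\tau_1\tau_2$. By \eqref{diff} and \eqref{move1},
\begin{align*}
d\bigl(p_k(x_1)v_k\bigr)&=p_{k-1}(x_1)\,(x_1^2\sigma_{2,m}-\sigma_{2,m}x_1^2)\,c_F(v)\\
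&=(1\otimes\sigma_{2,m-1})\,\wt F(x_1,x_2)\,\cu_2\,p_{k-1}(x_1)v.
\end{align*}
This is $\iota(dv_k^-)$, because $\wt F(x,u)=a^-g^-p_{k-1}$ modulo $a(x)$.

\emph{Step 3. The map $\pi$ is a chain map.} By Step 1, both $\pi d$ and $d\pi$ vanish on $U_k$. So it suffices to compare them on $\omega v_k$. We compute in $C_{k-1}^+$, with its own numbering of strands. Put $w=\pi(\cu_1v)$ and $F^+=a^+g^+p_{k-1}$. The vector $w$ lies in the lowest weight space, and $x_1w=-xw$ and $\sigma_{1,m}w=v_{k-1}^+$. By \eqref{blocks},
\begin{align*}
\pi d(\omega v_k)&=\sigma_{1,m+2}(1\otimes\sigma_{2,m})F(x_2)\cu_2w=\sigma_{3,m}\,\tau_2\tau_1F(x_2)\cu_2w,\\
d\pi(\omega v_k)&=\sigma_{2,m+1}(1_2\otimes\sigma_{1,m})\,c_{F^+}(w)=\sigma_{3,m}\,\tau_1\tau_2\,c_{F^+}(w).
\end{align*}
These agree by \eqref{move2} for $F^+$, since $\wt{F^+}(-x,u)=(u-x)F^+(u)/(u+x)=F(u)$.

By Steps 2 and 3, $Z=\Ker\pi/\Img\iota$ is a complex, and its terms fit into exact sequences $0\to E_k\to Z_k\to E_{k+1}\to0$. By Step 1, the composite $E_k\to Z_k\xrightarrow{d}Z_{k-1}\to E_k$ is the identity. So every cycle in $Z_k$ is homologous to a cycle in $E_k$, and such a cycle is zero. Thus $Z$ is acyclic and $\iota\colon C^-\to\Ker\pi$ is a quasi-isomorphism. The proposition now follows from the exact sequence $0\to\Ker\pi\to BC\to C^+\to0$.
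\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
First consider the data with $h=0$. We show by induction on $j$, for all of them at once, that $e^jH_i(C)=0$ for $i>0$. For $j=0$ this holds because $e^0C_i=0$. The inductive step is the exact sequence
\[
e^jH_i(C^-)\lto e^{j+1}H_i(C)\lto e^jH_i(C^+)
\]
of Proposition \ref{prop:les}.

Next, $a(x)$ kills $H_0(C^-)$ and $g(x)$ kills $H_0(C^+)$. By the same sequence for $i=0$, the element $f(x_1)$ kills every weight space of $H_0(C)$ of positive weight. On the other hand $dv_1=\sigma_{2,n}f(x_1)\cu_1v_0$ maps to zero in $M_R^f(a)$. Hence $H_0(C)=M_R^f(a)$. This proves (1) for $h=0$.

Now let $\phi$ be an admissible multiple of $b$, and take the datum $(S;b,\phi/b,0)$. Since $H_1(C^+)=0$, the long exact sequence ends in the short exact sequence of (2). Since $C_1$ has lowest weight $\deg b+2$, the modules $M_S^\phi(b)$ and $M_S(b)$ agree in weights up to $\deg b$. In particular $e^0M_S^\phi(b)$ is $S$ or $0$. The rings $S[x]/(b)$ and $S[x]/(\phi/b)$ are finite free over $S$. So the short exact sequence shows, by induction on $j$ for all $S,b,\phi$ at once, that $e^jM_S^\phi(b)$ is finite free. This proves (2).

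Proposition \ref{prop:les} now applies to every datum, and the first two paragraphs prove (1) for arbitrary $h$.
\end{proof}

\section{Simple Modules: BGG and Kostantness (Main Results)}\label{sec:main}

\subsection{The simple modules}
Let $K$ be a ground ring that is a field, and let $a\in K[u]$ be monic of degree $n$. Suppose first that $O(u)$ is a rational function over $K$. By Hilbert's Theorem 90 for $K(u)/K(u^2)$, we have $O(u)a(u)/a(-u)=g(-u)/g(u)$ for some rational function $g$. Multiplying $g$ by an even function, we can arrange that
\begin{equation}\label{reduced}
\text{$g$ is a monic polynomial with no nonconstant even divisor, and $ag$ is admissible.}
\end{equation}
Every admissible multiple $\phi$ of $a$ is then $agh$ for an even monic polynomial $h$. Indeed, $\phi/ag$ is even, so it equals $h/p$ with $h,p$ even, monic and coprime. As $\phi/a=gh/p$ is a polynomial, $p$ divides $g$, so $p=1$. In particular $g$ is unique. Define
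\[
L_K(a)=\begin{cases}M_K^{ag}(a)&\text{if $O(u)$ is rational over $K$},\\ M_K(a)&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:simple}
Every nonzero singular vector of $L_K(a)$ has weight $n$.
\end{proposition}
\begin{proof}
Suppose there is one of weight $m>n$. Then $m\equiv n\pmod2$. The formation of $L_K(a)$ commutes with field extensions: rationality is a linear condition, and the condition on $g$ says that $\gcd(g(u),g(-u))$ divides $u$. So we may assume that $K$ is algebraically closed.

\emph{The rational case.} By Theorem \ref{thm:exact}(2), the singular vectors of weight $m$ form a finite-dimensional nilHecke module. It contains some $P_K(b)$, and $b\mid ag$ because $(ag)(x_1)$ acts as zero. Bubbles on the far right commute with $A$, so they act on all of $L_K(a)$ by the scalars by which they act on the generator. Comparing their actions on $P_K(a)$ and $P_K(b)$ using \eqref{slide}, we get
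\[
\bigl(b(u)/b(-u)\bigr)^2=\bigl(a(u)/a(-u)\bigr)^2.
\]
Since $m\equiv n$, it follows that $b/a$ is even. Write $b/a=p/p'$ with $p,p'$ even and coprime. Then $p$ is nonconstant because $m>n$, and $p\mid g$ because $ag/b=gp'/p$ is a polynomial. This contradicts \eqref{reduced}.

\emph{The irrational case.} Choose a counterexample with $m$ minimal among all fields, all irrational series and all $a$. Our vector is singular of weight $m-1$ in $BM_K(a)$. The submodule $U$ of Lemma \ref{lem:branch} has a finite filtration with quotients $M_K(a/(u-c))$, for roots $c$ of $a$, and the series of these quotients are irrational. By minimality, our vector does not lie in $U$. So it has nonzero image in
\[
M_{K[x]}\bigl((u+x)a\bigr)\subset M_{K(x)}\bigl((u+x)a\bigr).
\]
By minimality again, $m-1=n+1$.

The images of the singular vectors of weight $m$ therefore form a nonzero $K[x]\otimes\NH_{n+1}$-submodule of $P_{K[x]}((u+x)a)$. It equals $\gamma(x)P_{K[x]}((u+x)a)$ for some polynomial $\gamma\ne0$. So some singular vector is congruent to $\gamma(x_1)\cu_1v$ modulo $U$. As $a(x)$ kills $U$, the vector $(a\gamma)(x_1)\cu_1v$ is singular. Applying $\ca_1x_1^r$ gives $\langle y^ra(y)\gamma(y)\rangle=0$ for all $r$. By \eqref{moment}, $O(u)$ is rational, which is a contradiction.
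\end{proof}

\subsection{BGG}
In the next theorem, $R=\Gamma$ and $\phi=0$ is the case of the nilBrauer algebra itself.

\begin{theorem}[BGG resolutions for all simples]\label{thm:main}
Let $R$ be a ground ring, let $\phi\in R[u]$ be admissible or zero, and let $L$ be a simple $A_R^\phi$-module of lowest weight $n$. Then $L$ has a BGG resolution. More precisely, $e^nL\cong P_K(a)$ for some field $K$ and monic $a\in K[u]$, we have $L\cong L_K(a)$, and one of the following holds.
\begin{enumerate}
\item $O(u)$ is irrational over $K$. Then $\phi=0$, and $L=M_K(a)$ is its own BGG resolution.
\item $O(u)$ is rational over $K$. Then $\phi=agh$ in $K[u]$, with $g$ as in \eqref{reduced} and $h$ even, and the BGG resolution is $C_\bullet(K;a,g,h)$, with differential \eqref{diff}. It is infinite if $\phi=0$, and has length $\frac12\deg h$ otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
The space $e^nL$ is a simple $R\otimes\NH_n$-module, so it is some $P_K(a)$, and $L$ is a quotient of $M_K(a)$. Proper $A_R$-submodules of $M_K(a)$ vanish in weight $n$, so $L$ is the only simple quotient. The quotient $L_K(a)$ has lowest weight space $P_K(a)$, by Theorem \ref{thm:exact}(2). Every nonzero submodule of $L_K(a)$ contains a nonzero singular vector. By Proposition \ref{prop:simple} it then contains $P_K(a)$, and so it is everything. Hence $L\cong L_K(a)$.

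If $\phi\ne0$, then $O(u)=\phi(-u)/\phi(u)$ is rational, and $a\mid\phi$ because $\phi(x_1)$ acts as zero. So $\phi=agh$, as observed after \eqref{reduced}. If $\phi=0$ and $O(u)$ is rational, take $h=0$. Now apply Theorem \ref{thm:exact}(1).
\end{proof}

In case (2), $C_k$ is free over $S_k$, and its fibres over the points of $\operatorname{Spec}S_k$ are proper standard modules. If $\phi\ne0$, a composition series of $S_k$ gives a finite filtration of $C_k$ by proper standard modules. If $\phi=0$, the powers of any maximal ideal of $S_k$ give a separated filtration by finite sums of proper standard modules.

We now specialize to the graded simples. Take $K=\bk$, $O(u)=(-1)^t$ and $a=u^n$. Then $g=u^\eps$, and
\[
\ol\Delta_n=M_\bk(u^n),\qquad L_n=L_\bk(u^n),
\]
both with generator in degree $-\binom n2$. For $h=0$, the identity $\prod_i(u-x_i)=u^np_k$ identifies $S_k$ with $\bk[\se_2,\se_4,\dots,\se_{2k}]$. It identifies $P_{S_k}(u^np_k)$ with
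\[
T_k=\bk[x_1,\dots,x_{n+2k}]\big/\langle \se_i : i\text{ odd or }i>2k\rangle,
\]
on which bubbles of positive degree act as zero. We put $v_k=1\in T_k$ in degree $k(1+2\eps)-\binom{n+2k}2$.

\begin{theorem}[Graded BGG resolutions]\label{thm:graded}
For all $n\ge0$ and $t\in\{0,1\}$, the module $L_n$ has a graded BGG resolution
\[
\cdots\lto C_2\lto C_1\lto C_0\lto L_n\lto0,\qquad C_k=\jmath_!T_k.
\]
The differential is $dv_k=\omega v_{k-1}$ if $\eps=0$, and $dv_k=(x_1\omega-1\otimes\omega)v_{k-1}$ if $\eps=1$, where $1\otimes\omega$ is read as zero on weight $0$. Each term has a decreasing filtration, finite in each weight and degree, with
\[
\gr^jC_k=\ol\Delta_{n+2k}\otimes q^{-k(1+2\eps)}\,\bk[\se_2,\se_4,\dots,\se_{2k}]_j,
\]
where the subscript denotes the span of the products of $j$ generators. The Euler characteristic of the resolution is \eqref{bww}.
\end{theorem}
\begin{proof}
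This is the complex $C_\bullet(\bk;u^n,u^\eps,0)$ of Theorem \ref{thm:main}. Put $m=n+2k-2$. For $s=1$ the operator in \eqref{diff} has degree $-4m+2(m+\eps)$, which equals $\deg v_k-\deg v_{k-1}$. So $d$ has degree zero. The filtration is by the powers of the ideal $\langle\se_2,\dots,\se_{2k}\rangle$ of $S_k$. Since $\deg\se_{2i}=4i$, the Euler characteristic is \eqref{bww}.

It remains to simplify \eqref{diff}. Write $v=v_{k-1}$. By Proposition \ref{prop:delta}, the vector $dv_k-x_1^\eps\omega v$ lies in the submodule of Lemma \ref{lem:branch}, and it has degree $\deg v-2m+2\eps$. If $m=0$ this submodule is zero. If $m\ge1$, its relevant weight space is $\bigoplus_\xi(1\otimes\xi)T_{k-1}$, with $\xi\in\tX(m+1,m-1)$. The lowest degree occurring there is $\deg v-2m+2$, and that degree is spanned by $(1\otimes\omega)v$. This settles the case $\eps=0$.

For $\eps=1$ we get $dv_k=x_1\omega v+\lambda(1\otimes\omega)v$ with $\lambda\in\bk$. By \eqref{rel1} we have $\omega v=\tau_1(1\otimes\omega)v$, and then \eqref{rel2} gives $\tau_1x_1\omega v=\omega v$. So $0=\tau_1dv_k=(1+\lambda)\omega v$, and $\lambda=-1$.
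\end{proof}

Similarly, let $\phi=u^l$ with $l\equiv t\pmod 2$ and $l\ge n$, and put $r=\lfloor(l-n)/2\rfloor$. Then $h=u^{2r}$, and $S_k$ is the cohomology ring of the Grassmannian $\mathrm{Gr}(k,r)$ with degrees doubled. Write $\ol\Delta{}^\phi_m=M_\bk^\phi(u^m)$. The finite resolution of Theorem \ref{thm:main} categorifies
\[
[L_n]=\sum_{k=0}^r(-1)^kq^{-k(1+2\eps)}\prod_{i=1}^k\frac{1-q^{-4(r-i+1)}}{1-q^{-4i}}\,[\ol\Delta{}^\phi_{n+2k}].
\]

\subsection{Kostantness}
We recall the usual orthogonality of standard modules (cf.\ \cite{Br}), in the form we need.

\begin{lemma}\label{lem:tor}
Let $T$ be an $A^j$-module. Then $\Tor_i^A(e^mA^{\ge m},\jmath_!T)$ is $T$ if $i=0$ and $j=m$, and is zero otherwise.
\end{lemma}
\begin{proof}
Since $\jmath_!$ is exact, we may resolve $T$ by free modules and assume $\jmath_!T=\Delta(j)$. By Theorem \ref{thm:basis}, the kernel of $Ae^j\to\Delta(j)$ has a finite filtration by direct sums of modules $\Delta(j')$ with $j'<j$. By induction, $\Delta(j)$ has a projective resolution that starts with $Ae^j$ and whose other terms are sums of modules $Ae^{j'}$ with $j'<j$. As $e^mA^{\ge m}e^{j'}=0$ for $j'<m$, this proves the lemma for $j\le m$. The flip gives the case $j\ge m$.
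\end{proof}

From now on, Ext groups are taken in graded modules and summed over all grading shifts. Let $L_m(m)=e^mL_m$, and let $P_m(m)$ be its graded projective cover over $A^m$. Thus $\ol\Delta_m=\jmath_!L_m(m)$ and $\Delta_m=\jmath_!P_m(m)$.

\begin{theorem}\label{thm:kostant}
Every $L_n$ is Kostant: the groups $\Ext^i_\NB(\Delta(m),L_n)$ and $\Ext^i_\NB(\Delta_m,L_n)$ vanish unless $m=n+2i$. For $m=n+2k$ we have $\Ext^k_\NB(\Delta(m),L_n)^*\cong T_k$ as $A^m$-modules, and
\[
\dim_q\Ext^k_\NB(\Delta_m,L_n)^*=\frac{q^{-k(1+2\eps)}}{(1-q^{-4})(1-q^{-8})\cdots(1-q^{-4k})}.
\]
\end{theorem}
\begin{proof}
The module $L_n$ is self-dual for the duality given by the flip, since its lowest weight space is. So $\Ext_A^i(\Delta(m),L_n)$ is the graded dual of $\Tor^A_i(e^mA^{\ge m},L_n)$. By Lemma \ref{lem:tor}, the resolution of Theorem \ref{thm:graded} computes this Tor group. It is $T_k$ if $(i,m)=(k,n+2k)$ and zero otherwise.

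Since $\jmath_!$ is exact, tensor-Hom adjunction now gives, for any graded $A^m$-module $N$,
\begin{equation}\label{adj}
\Ext^i_A(\jmath_!N,L_n)\cong\begin{cases}\Ext^{i-k}_{A^m}(N,T_k^*)&\text{if $m=n+2k$ with $k\ge0$},\\0&\text{otherwise.}\end{cases}
\end{equation}
For $N=P_m(m)$ only $i=k$ contributes. The graded dimension of the dual is then the multiplicity of $L_m(m)$ in $T_k$, which is $q^{-k(1+2\eps)}\dim_qS_k$.
\end{proof}

In particular, the first page of the BGG spectral sequence of \cite{Z} occupies a single row for every $L_n$. For $n=t=0$ and $\bk=\mathbb C$, uniqueness shows that the resolution of Theorem \ref{thm:graded} is the one constructed there.

\section{Proper Standard Ext Groups}\label{sec:proper}

The group $\Ext^k_\NB(\ol\Delta_{2k},L_0)$ at $t=0$ was computed in \cite{Z}. Knowing $T_k$ as a module gives all the others.

\begin{theorem}\label{thm:proper}
The groups $\Ext^\bullet_\NB(\ol\Delta_m,L_n)$ vanish unless $m=n+2k$ with $k\ge0$. In that case
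\[
\Ext^i_\NB(\ol\Delta_m,L_n)^*\cong q^{-k(1+2\eps)}\,{\textstyle\bigwedge}^{i-k}W,
\]
where $W$ has basis $\{o_j: j\text{ odd}\}\sqcup\{\se_j:1\le j\le m,\ j\text{ odd or }j>2k\}$, with $o_j$ and $\se_j$ in degree $2j$.
\end{theorem}
\begin{proof}
Take $N=L_m(m)$ in \eqref{adj}. As $N$ is self-dual, the right side is $\Ext_{A^m}^{i-k}(T_k,L_m(m))$. The algebra $A^m$ is graded Morita equivalent to its centre $Z=\bk[o_1,o_3,\dots][\se_1,\dots,\se_m]$. Under the equivalence that sends $L_m(m)$ to $\bk$, the module $T_k$ goes to $q^{-k(1+2\eps)}Z/\langle W\rangle$. The given basis of $W$ is a subset of the polynomial generators of $Z$. So the Koszul complex $Z\otimes\bigwedge^\bullet W$ is a minimal free resolution of $Z/\langle W\rangle$, and the result follows.
\end{proof}

\begin{thebibliography}{BWW2}

\bibitem[AMR]{AMR} S.~Ariki, A.~Mathas and H.~Rui, \emph{Cyclotomic Nazarov--Wenzl algebras}, Nagoya Math. J. 182 (2006), 47--134.

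\bibitem[BBE]{BBE} E.~Bodish, J.~Brundan and B.~Elias, \emph{Cyclotomic nil-Brauer and singular Soergel bimodules of type D}, arXiv:2410.15167.

\bibitem[Br]{Br} J.~Brundan, \emph{Graded triangular bases}, arXiv:2305.05122.

\bibitem[BSW]{BSW} J.~Brundan, L.~Song and W.~Wang, \emph{Triangulated equivalences from ibraid group symmetries I: the nil-Brauer split rank one case}, arXiv:2612.32810.

\bibitem[BWW1]{BWW1} J.~Brundan, W.~Wang and B.~Webster, \emph{The nil-Brauer category}, arXiv:2305.03876.

\bibitem[BWW2]{BWW2} J.~Brundan, W.~Wang and B.~Webster, \emph{Nil-Brauer categorifies the split iquantum group of rank one}, arXiv:2305.05877.

\bibitem[GL]{GL} W.~L.~Gan and L.~Li, \emph{Koszulity of directed categories in representation stability theory}, J. Algebra 501 (2018).

\bibitem[KS]{KS} M.~Khovanov and R.~Sazdanovi\'c, \emph{Diagrammatic categorification of the Chebyshev polynomials of the second kind}, J. Pure Appl. Algebra 225 (2021).

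\bibitem[Z]{Z} F.~Zhou, \emph{BGG resolutions, Koszulity, and stratifications, Part I: the nilBrauer algebra}, arXiv:2402.06890.

\end{thebibliography}

\end{document}
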